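\documentclass[reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.12in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\hT}{\widehat T}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{A central limit theorem for the squarefree BCZ map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Farey fractions with squarefree denominator are generated by a Poincar\'e map of a horocycle flow. This map has zero entropy. We prove that its twisted ergodic sums nevertheless converge to a nondegenerate Brownian motion, at every nonzero frequency and for every nonconstant bounded measurable function on the BCZ triangle. We also show that the map has countable Lebesgue spectrum.
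\end{abstract}

\section{Introduction}
Let $\Omega=\{(a,b)\in(0,1]^2:a+b>1\}$, with normalized Lebesgue measure $m$. The Boca--Cobeli--Zaharescu (BCZ) map \cite{BCZ} is
\[
T(a,b)=\bigl(b,\kappa(a,b)b-a\bigr),\qquad \kappa(a,b)=\left\lfloor\frac{1+a}{b}\right\rfloor .
\]
If $q,q',q''$ are consecutive denominators in the Farey sequence of order $Q$, then $T$ sends $(q/Q,q'/Q)$ to $(q'/Q,q''/Q)$. Its ergodic properties therefore measure how random that sequence is.

Athreya and Cheung \cite{AC} realized $T$ as a Poincar\'e map of the horocycle flow, and deduced ergodicity and zero entropy. Weak mixing is due to Cheung and Quas \cite{CQ}, and mixing to Artiles, Best and Bordignon \cite{ABB}. A much finer test of randomness is the central limit theorem, and for parabolic systems the usual answer is negative. For example, ergodic integrals of horocycle flows on compact surfaces have non-Gaussian limit laws \cite{FF,BF}. Every aperiodic ergodic system has specially constructed observables with Gaussian limits \cite{BD,Volny}, and smooth zero-entropy systems have been built so as to satisfy the classical central limit theorem \cite{DDKN,DFK}. The general central limit theorem for twisted sums \cite{PW} requires a regular filtration, which zero entropy excludes.

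We prove a central limit theorem for the Farey fractions with squarefree denominator. The pair correlation of this sequence was found by Chahal and Chaubey \cite{CC}, and it is not Poissonian; see also \cite{CCC}. To obtain the map that generates it, we record denominators modulo the squares of the primes. For a prime $p$, let $P_p$ be the projective line over $\Z/p^2\Z$, which has $p^2+p$ points. Give $Y=\Omega\times\prod_pP_p$ the product $\mu$ of $m$ and the uniform measures, and set
\[
\hT\bigl(x,([r_p:s_p])_p\bigr)=\bigl(Tx,([s_p:\kappa(x)s_p-r_p])_p\bigr).
\]
Let $B_p\subset Y$ be the set where $r_p=0$, and let $A=Y\setminus\bigcup_pB_p$. The \textbf{squarefree BCZ map} $S$ is the first return map of $\hT$ to $A$. It preserves the normalized restriction $\nu$ of $\mu$ to $A$, and it is ergodic with zero entropy.

Call a function on $Y$ \textbf{local} if it is bounded, Borel, and depends only on the coordinate in $\Omega$ and finitely many of the others. Every bounded Borel function on $\Omega$ is local. Let $\T$ be the unit circle. Our main result is the following.

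\begin{theorem}\label{thm:main}
Let $f$ be local and not almost everywhere constant on $A$. There is a continuous function $\sigma_f:\T\setminus\{1\}\to(0,\infty)$ with the following property. For $z\in\T\setminus\{\pm1\}$ and $\omega$ distributed according to $\nu$, the process
\[
t\longmapsto\frac1{\sqrt L}\sum_{0\le k<\lfloor tL\rfloor}z^kf(S^k\omega),\qquad 0\le t\le1,
\]
converges in law as $L\to\infty$ to $\sigma_f(z)\mathcal B$, where $\mathcal B$ is a complex Brownian motion with $\E|\mathcal B(1)|^2=1$. If $f$ is real, the same holds for $z=-1$ with a standard real Brownian motion. For real $f$, distinct points $z\ne1$ of the closed upper half circle give jointly independent limits.
\end{theorem}

No smoothness is assumed, and there are no exceptional observables or frequencies $z\neq 1$. Taking $z=-1$ shows that the ordinary ergodic sums of $f-f\circ S$ under $S^2$ satisfy Donsker's invariance principle.

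In arithmetic terms the result reads as follows. List in increasing order the reduced fractions in $\R$ whose denominator is squarefree and at most $Q$. Attach to the $k$th one the point $x_k=(q/Q,q'/Q)\in\Omega$, where $q$ is its denominator and $q'$ is the denominator of its right neighbor in the full Farey sequence. The sequence $(x_k)$ has period $n_Q$, the number of listed fractions in $[0,1)$.

\begin{corollary}\label{cor:farey}
Let $f:\Omega\to\R$ be bounded, Borel, continuous almost everywhere, and not almost everywhere constant. For every bounded continuous $\Psi:\R\to\R$,
\[
\lim_{L\to\infty}\lim_{Q\to\infty}\frac1{n_Q}\sum_{k=1}^{n_Q}\Psi\Bigl(\frac1{\sqrt L}\sum_{j=0}^{L-1}(-1)^jf(x_{k+j})\Bigr)
=\frac1{\sqrt{2\pi}}\int_\R\Psi\bigl(\sigma_f(-1)t\bigr)e^{-t^2/2}\,dt .
\]
\end{corollary}

For instance, alternating sums of consecutive denominators are asymptotically Gaussian. We also determine the spectral type of $S$.

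\begin{corollary}\label{cor:spectrum}
The map $S$ has countable Lebesgue spectrum. In particular, it is mixing.
\end{corollary}

Our proof makes essential use of the sieve. We do not prove a central limit theorem for $T$ itself; see Remark~\ref{rem:bcz}.

We now describe the main estimate. The arguments of \cite{CQ,ABB} remove a thin strip from $\Omega$ and study the resulting delay in return times. Here the sets $B_p$ are removed instead, and each deleted point rotates the rest of a twisted sum by $\bar z$. For $y\ge2$, let $A_y=Y\setminus\bigcup_{p\le y}B_p$, with return map $S_y$ and normalized measure $\nu_y$. Put
\[
\delta_p=\frac1{p^2+p},\qquad \pi_y=\prod_{p>y}(1-\delta_p),\qquad \eps_y=1-\pi_y,\qquad w_y=\eps_y+\pi_yz .
\]
Define the \textbf{deletion response} on $A_y$ by
\begin{equation}\label{eq:Xi}
\Xi_y=f-(1-w_y)\sum_{i\ge0}w_y^i\,f\circ S_y^{i+1}.
\end{equation}
If each later point of the $S_y$-orbit were deleted independently with probability $\eps_y$, then $\Xi_y$ would be the expected difference between the twisted sums with and without the initial point.

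\begin{theorem}\label{thm:response}
Let $f$ be as in Theorem~\ref{thm:main}, and let $\mathcal K\subset\T\setminus\{1\}$ be compact. There are numbers $\sigma_f(z)>0$ and $C>0$ such that, for large $y$ and uniformly in $z\in\mathcal K$,
\begin{align}
\|\Xi_y\|_{L^{9/4}(\nu_y)}&\le\eps_y^{-1/2}(\log y)^C,\label{eq:moment}\\
\eps_y\int|\Xi_y|^2\,d\nu_y&=\sigma_f(z)^2+O(y^{-1/500}).\label{eq:mean}
\end{align}
Moreover, for fixed $z\in\mathcal K$ and $t\in(0,1]$, and with $L=\lfloor ty^{21/20}\rfloor$,
\begin{equation}\label{eq:lln}
\frac1L\sum_{k<L}\eps_y|\Xi_y|^2\circ S_y^k\longrightarrow\sigma_f(z)^2\quad\text{in $\nu_y$-probability as }y\to\infty .
\end{equation}
\end{theorem}

\subsection{Strategy of the proofs}
Two Farey fractions whose denominators are divisible by $p^2$ are far apart. As a result, along $y^{21/20}$ steps of $S_y$, the primes larger than $y$ act almost like independent deletions. For independent deletions, a twisted sum is a martingale up to boundary terms, and its quadratic variation is governed by the average in \eqref{eq:lln}. This gives Theorem~\ref{thm:main} in Section~\ref{sec:limits}.

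The main difficulty is that the quadratic variation depends on all the smaller primes and on the BCZ orbit. To control it, we use the same martingale to express $\Xi_{y'}$ through $\Xi_y$, with $y'$ near $y^{1.01}$. Each step changes the normalized moments by at most a constant factor, and only $O(\log\log y)$ steps are needed. This gives logarithmic upper and lower bounds (Section~\ref{sec:moments}). Each step also preserves long averages of $\eps_y|\Xi_y|^2$ up to a negative power of $y$ (Section~\ref{sec:averages}). These errors are summable. Since a negative power of $y$ is smaller than the logarithmic lower bound, the limiting variance cannot vanish.

Inducing by independent deletions goes back to Friedman and Ornstein \cite{FO}. It was used to construct induced maps with Lebesgue spectrum by de la Rue \cite{dlR} and by Abdedou, Fayad and Thouvenot \cite{AFT}. In those constructions the inducing set is chosen stage by stage, whereas here it is prescribed. The damping of a parity bias by the large primes of a random sieve appears in work of Tao \cite{Tao}. The martingale decomposition is in the style of Gordin \cite{Gordin}.

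\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Fix $f$ and $\mathcal K$ as in Theorem~\ref{thm:response}, and let $z\in\mathcal K$. The constants $c,C>0$ and all implied constants may depend on $f$ and $\mathcal K$. The parameter $y$ is always large. In particular, $f$ is measurable with respect to the $\sigma$-algebra $\mathcal F_y$ generated by the coordinates in $\Omega$ and in $P_p$ for $p\le y$. The symbol $\Lambda$ stands for a fixed power of $\log y$, which may change from line to line.

Functions on $A_y$ are extended by zero, and $\|\cdot\|_s$ is the norm of $L^s(\mu)$. Since $\mu(A_y)\ge\mu(A)>0$, using $\nu_y$ instead changes these norms by bounded factors. We allow the index $\infty$, with $A_\infty=A$, $\pi_\infty=1$, $\eps_\infty=0$ and $w_\infty=z$. The prime number theorem and a direct computation give
\begin{equation}\label{eq:basic}
\eps_y\asymp\frac1{y\log y},\qquad 1-|w_y|^2=\eps_y\pi_y|1-z|^2,\qquad |\Xi_y|\ll\eps_y^{-1}.
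\end{equation}

\subsection{The congruence extension}
By \cite{AC}, the suspension of $T$ under the roof $R(a,b)=1/(ab)$ is the horocycle flow on $\mathrm{SL}(2,\R)/\mathrm{SL}(2,\Z)$. The suspension of the factor of $\hT$ defined by $\mathcal F_y$ is the horocycle flow on a finite cover; compare \cite{Heersink}. This cover is connected, because $\mathrm{SL}(2,\Z)$ acts transitively on $\prod_{p\le y}P_p$. Hence the factor is ergodic, and as a finite extension of $T$ it has zero entropy. Both properties pass to the inverse limit $\hT$ and to the induced maps $S_y$ and $S$.

\begin{lemma}\label{lem:separation}
Let $\omega\in Y$ lie over $x\in\Omega$. If $0\le k<l$ and both $\hT^k\omega$ and $\hT^l\omega$ belong to $B_p$, then $\sum_{j=k}^{l-1}R(T^jx)\ge p^2$.
\end{lemma}

\begin{proof}
We may take $k=0$, so the $P_p$-coordinate of $\omega$ is $[0:1]$. Define integers by $d_0=0$, $d_1=1$ and $d_{j+2}=\kappa(T^jx)d_{j+1}-d_j$. The $P_p$-coordinate of $\hT^j\omega$ is $[d_j:d_{j+1}]$, so $p^2$ divides $d_l$. Write $T^jx=(a_j,a_{j+1})$. The numbers $a_j$ satisfy the same recurrence, and therefore $d_{j+1}a_j-d_ja_{j+1}=a_0$ for all $j$. Dividing by $a_ja_{j+1}$ and summing gives
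\[
d_l=a_0a_l\sum_{j<l}R(T^jx).
\]
Thus $d_l$ is a positive multiple of $p^2$ that does not exceed the sum.
\end{proof}

\subsection{Return times}
For $\omega\in A_y$, let $\rho_y(\omega)$ be the time that the suspension flow of $\hT$ takes to go from $\omega$ to $S_y\omega$.

\begin{lemma}\label{lem:return}
We have $\sup_y\|\rho_y\|_{5/4}<\infty$.
\end{lemma}

\begin{proof}
Let $P(\tau)$ be the probability that an orbit of the suspension flow avoids $A$ during $[0,\tau]$. Then $\int_{A_y}(\rho_y-\tau)_+\,d\mu\ll P(\tau)$. It suffices to show that $P(\tau)\ll\tau^{-1/3}$ for large $\tau$, since this gives $\mu(\rho_y>2\tau)\ll\tau^{-4/3}$.

Set $\beta=\tau^{-1/3}$. The matrix $\operatorname{diag}(\beta,\beta^{-1})$ preserves Haar measure, carries the section $\Omega$ onto $\{a\le\beta\}$, and stretches horocycle time by $\beta^{-2}$ \cite{AC}. Also $m(R>s)\ll s^{-2}$. The probability of avoiding $\{a\le\beta\}$ during $[0,\tau/2]$ is therefore
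\[
\ll\int_\Omega(R-\beta^2\tau/2)_+\,dm\ll\tau^{-1/3}.
\]
The expected number of visits to $\{a<4/\tau\}$ during $[0,\tau]$ is $O(1/\tau)$. So we may assume that the first visit to $\{a\le\beta\}$ occurs by time $\tau/2$, at a point $(a,b)$ with $a\ge4/\tau$. Given the orbit in $\Omega$, the coordinates $[r_p:s_p]$ at this visit are independent and uniform.

Let $J=\lfloor1/(4\beta)\rfloor$. Since $b>1-a$, we have $b-ja>3/4$ for $0\le j<J$. It follows that $\kappa(a,b)=1$ and that $\kappa(b-(j-1)a,b-ja)=2$ for $1\le j<J$. Hence the next $J$ points of the orbit have first coordinates $b-ja$ in $\Omega$ and $s_p-jr_p$ in $P_p$, for $0\le j<J$. They are reached within a further time $\tau/3+2J\le\tau/2$.

As $r_p$ and $s_p$ are not both divisible by $p$, at most $J/p^2+1$ of these points lie in $B_p$. Since $\sum_pp^{-2}<0.46$, the primes $p\le J/10$ remove at most $0.56J$ of them. The expected number removed by the larger primes is at most $J\sum_{p>J/10}\delta_p\ll1$. By Markov's inequality, all $J$ points are removed with probability $O(1/J)=O(\tau^{-1/3})$.
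\end{proof}

\subsection{Independent deletions}\label{sec:deletions}
Let $2y\le y'\le\infty$, and put
\[
N=\lfloor y^{21/20}\rfloor,\qquad \eps=1-\frac{\pi_y}{\pi_{y'}}\asymp\eps_y,\qquad \eta_k(\omega)=\ind_{A_{y'}}(S_y^k\omega)\quad(\omega\in A_y).
\]
We consider bounded functions $F(\omega,\eta_0,\dots,\eta_{N-1})$ that are $\mathcal F_y$-measurable in $\omega$. We write $\E F$ for the $\nu_y$-integral with $\eta_k=\eta_k(\omega)$. We write $\E^*F$ for the expectation in the \textbf{independent model}. In this model $\omega$ has law $\nu_y$, and the $\eta_k\in\{0,1\}$ are independent of each other and of $\omega$, each vanishing with probability $\eps$. Norms in the independent model are denoted by $\|\cdot\|_s^*$.

\begin{lemma}\label{lem:compare}
If $F\ge0$, then
\begin{equation}\label{eq:compare}
\E F=\bigl(1+O(y^{-1/2})\bigr)\E^*F+O\bigl(y^{-19/16}\sup F\bigr).
\end{equation}
Consequently, for complex $F$ and $1\le s\le3$,
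\begin{equation}\label{eq:comparenorm}
\|F\|_s\ll\|F\|_s^*+y^{-19/(16s)}\sup|F|,
\end{equation}
and the same holds with the two norms exchanged.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:return} and the inequalities of Minkowski and Markov,
\[
\nu_y\Bigl(\sum_{k<N}\rho_y\circ S_y^k\ge y^2\Bigr)\ll(N/y^2)^{5/4}\le y^{-19/16}.
\]
Condition on $\mathcal F_y$, outside this event. By Lemma~\ref{lem:separation}, each prime $p\in(y,y']$ deletes at most one of the points $S_y^k\omega$ with $0\le k<N$. It deletes each of them with probability $\delta_p$, and different primes act independently. Sums and products below are over these primes. Put $\Delta=\sum\delta_p\asymp1/(y\log y)$ and $D=\{k<N:\eta_k=0\}$.

In either model, the probability that $|D|\ge d$ is at most $(N\Delta)^d/d!$. Since $N\Delta\ll y^{1/20}$, the event $|D|>y^{1/10}$ has probability $O(y^{-2})$.

Now fix a set $D_0$ with $d\le y^{1/10}$ elements, and let $\theta_p=\delta_p/(1-N\delta_p)$. The true conditional probability that $D=D_0$ is $Z_d\prod(1-N\delta_p)$. Here $Z_d$ is the sum, over all $d$-tuples of disjoint nonempty finite sets of primes, of the product of $\theta_p$ over their union. With $\Theta=\sum\theta_p=\Delta(1+O(y^{-0.95}))$, we have
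\[
(\Theta-d\max\theta_p)^d\le Z_d\le(e^\Theta-1)^d .
\]
As $\max\theta_p\ll y^{-2}$, this gives $Z_d=\Delta^d(1+O(y^{-0.8}\log y))$. Also $\prod(1-N\delta_p)=e^{-N\Delta}(1+O(y^{-0.9}))$. In the independent model, the probability is
\[
(1-\eps)^N\Bigl(\frac{\eps}{1-\eps}\Bigr)^d=e^{-N\Delta}\Delta^d\bigl(1+O(y^{-0.8})\bigr).
\]
The ratio of the two probabilities is $1+O(y^{-1/2})$, which proves \eqref{eq:compare}. The norm estimates follow by applying it to $|F|^s$.
\end{proof}

\subsection{Martingales}
We use three standard facts about martingale differences $d_k$; see \cite[Theorems 2.10 and 2.12]{HH} and \cite[Chapter 7, Theorem 1.4]{EK}. Write $\E_k$ for conditional expectation given the past before step $k$.

Burkholder's inequality states that $\E|\sum d_k|^s\asymp\E(\sum|d_k|^2)^{s/2}$ for $s>1$. For $s\le2$ the right side is at most $\sum\E|d_k|^s$. Rosenthal's inequality states that, for $s\ge2$,
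\[
\E\Bigl|\sum d_k\Bigr|^s\ll\E\Bigl(\sum\E_k|d_k|^2\Bigr)^{s/2}+\sum\E|d_k|^s.
\]
Finally, let $(d_{L,k})_{k<L}$ be a vector-valued array of martingale differences with $\sum_k\E|d_{L,k}|^s\to0$ for some $s>2$. Suppose that, for each $t\in[0,1]$, the sum of the first $\lfloor tL\rfloor$ conditional covariance matrices tends in probability to $t\Gamma$, for a fixed matrix $\Gamma$. Then the partial sum process converges in law to a Brownian motion with covariance $\Gamma$.

Keep the notation of Section~\ref{sec:deletions}, and set
\[
\zeta=w_{y'},\qquad f_k=f\circ S_y^k,\qquad \xi_k=\Xi_y\circ S_y^k,\qquad u_k=\pi_y\sum_{i\ge0}w_y^if_{k+i}.
\]
Since $1-w_y=\pi_y(1-z)$, we have
\begin{equation}\label{eq:u}
\xi_k=f_k-(1-z)u_{k+1},\qquad u_k=u_{k+1}+\pi_y\xi_k .
\end{equation}
In particular $\|u_k\|_s\ll1+\|\Xi_y\|_s$. For $j\le l$, define
\[
\varphi_{j,l}=\zeta^{\eta_j+\dots+\eta_{l-1}},\qquad M_{j,l}=\sum_{k=j}^{l-1}\varphi_{j,k}(\eta_k-1+\eps)\xi_k .
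\]
In the independent model, $M_{j,l}$ is a martingale in $l$, where the past includes all of $\omega$.

\begin{lemma}\label{lem:martingale}
For every sequence $(\eta_k)$ of zeros and ones,
\begin{equation}\label{eq:identity}
\pi_{y'}\sum_{k=j}^{l-1}\eta_k\varphi_{j,k}f_k=u_j-\varphi_{j,l}u_l+\pi_{y'}M_{j,l}.
\end{equation}
With $\ell=\min(l-j,1/\eps_{y'})$, we also have
\begin{equation}\label{eq:rosenthal}
\|M_{j,l}\|_{9/4}^*\ll(1+\eps\ell)^{1/2}\|\Xi_y\|_{9/4}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\zeta^{\eta_k}=1-\eta_k\pi_{y'}(1-z)$ and $\pi_y=(1-\eps)\pi_{y'}$. So \eqref{eq:u} gives
\[
\zeta^{\eta_k}u_{k+1}+\pi_{y'}\eta_kf_k=u_{k+1}+\pi_{y'}\eta_k\xi_k=u_k+\pi_{y'}(\eta_k-1+\eps)\xi_k .
\]
Multiplying by $\varphi_{j,k}$ and summing proves \eqref{eq:identity}.

Let $s=9/4$. In the independent model, $\varphi_{j,k}$, $\eta_k$ and $\xi_k$ are independent, and
\[
\E^*|\eta_k-1+\eps|^s\le\E^*|\eta_k-1+\eps|^2\le\eps,\qquad
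\E^*|\varphi_{j,k}|^s\le e^{-c(k-j)\eps_{y'}}
\]
by \eqref{eq:basic}. By Minkowski's inequality in $L^{s/2}$, the first term in Rosenthal's inequality is $O((\eps\ell)^{s/2}\|\Xi_y\|_s^s)$. The second is $O(\eps\ell\|\Xi_y\|_s^s)$.
\end{proof}

\section{Limits of twisted sums}\label{sec:limits}

Here we assume Theorem~\ref{thm:response} and prove Theorem~\ref{thm:main} and its corollaries. Given a large integer $L$, take $y=L^{20/21}$ and $y'=\infty$. Then $N=L$, $\eps=\eps_y$ and $\zeta=z$, and $\eps L\asymp L^{1/21}/\log L$. Define
\[
G_n=\sum_{k<n}z^kf\circ S^k\quad\text{on }A,\qquad V_n=\sum_{k<n}\eta_k\varphi_{0,k}f_k\quad\text{on }A_y .
\]
On $A$ we have $V_n=G_{\eta_0+\dots+\eta_{n-1}}$. With $D=\{k<L:\eta_k=0\}$, it follows that
\begin{equation}\label{eq:VG}
\max_{n\le L}|V_n-G_n|\ll|D|\quad\text{on }A .
\end{equation}
Note that $Ly^{-19/36}=L^{94/189}=o(\sqrt L)$. Thus \eqref{eq:comparenorm} shows that the $L^{9/4}$ norm of $|D|$ is $o(\sqrt L)$.

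\begin{lemma}\label{lem:variance}
For $L\ge2$ we have $\|G_L\|_{9/4}\ll\sqrt L(\log L)^C$. Moreover, $L^{-1}\int|G_L|^2\,d\nu\to\sigma_f(z)^2$ uniformly on $\mathcal K$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:martingale} and \eqref{eq:moment} give $\|V_L\|_{9/4}^*\ll\Lambda\sqrt L$. By \eqref{eq:comparenorm} and \eqref{eq:VG}, the same bound holds for $\|V_L\|_{9/4}$ and $\|G_L\|_{9/4}$.

By \eqref{eq:mean},
\[
\E^*|M_{0,L}|^2=L\eps(1-\eps)\int|\Xi_y|^2\,d\nu_y=L\bigl(\sigma_f(z)^2+o(1)\bigr).
\]
The boundary terms in \eqref{eq:identity} have $L^2$ norm $O(\Lambda\sqrt y)=o(\sqrt L)$, and $L^2y^{-19/16}=o(L)$. So \eqref{eq:compare} gives $\E|V_L|^2=L(\sigma_f(z)^2+o(1))$. Since $\nu_y(A_y\setminus A)=\eps$, H\"older's inequality shows that $A_y\setminus A$ contributes $o(L)$. We conclude with \eqref{eq:VG}.
\end{proof}

In particular, $\sigma_f$ is continuous on $\T\setminus\{1\}$.

\begin{lemma}\label{lem:clt}
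In the independent model, the processes $L^{-1/2}M_{0,\lfloor tL\rfloor}$ have the individual and joint limits described in Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Let $d_k=L^{-1/2}\varphi_{0,k}(\eta_k-1+\eps)\xi_k$. By \eqref{eq:moment}, $\sum_k\E^*|d_k|^{9/4}\ll\Lambda(\eps L)^{-1/8}\to0$. By \eqref{eq:lln}, the sum of $\E_k|d_k|^2$ over $k<\lfloor tL\rfloor$ tends to $t\sigma_f(z)^2$ in probability.

Let $d'_k$ be the differences for a frequency $z'$, possibly equal to $z$. The sums of $\E_k(d_kd_k')$ and of $\E_k(d_k\overline{d_k'})$ have the form
\begin{equation}\label{eq:cross}
\frac1L\sum_{k<\lfloor tL\rfloor}v^{\eta_0+\dots+\eta_{k-1}}b_k(\omega),\qquad\|b_k\|_{9/8}\ll\Lambda,
\end{equation}
with $v=zz'$ and $v=z\overline{z'}$ respectively. We claim that \eqref{eq:cross} tends to zero in probability when $v\ne1$.

The terms with $|b_k|>(\eps L)^{1/4}$ contribute $O(\Lambda(\eps L)^{-1/32})$ in $L^1$. For the other terms, we use $|\E^*v^{\eta_k}|\le e^{-c\eps}$, with $c$ depending on $v$. Their contribution has second moment at most
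\[
L^{-2}(\eps L)^{1/2}\sum_{k,l<L}e^{-c\eps|k-l|}\ll(\eps L)^{-1/2}.
\]
This proves the claim. For the frequencies allowed in Theorem~\ref{thm:main}, $z\overline{z'}=1$ only if $z=z'$, and $zz'=1$ only if $z=z'=-1$. In the last case $f$ is real, and so is $d_k$. The martingale invariance principle now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h=\lceil y\rceil$. By \eqref{eq:identity} and \eqref{eq:moment},
\[
\Bigl\|\max_{i\le L/h}|V_{ih}-M_{0,ih}|\Bigr\|_{9/4}^*\ll(L/h)^{4/9}\Lambda\sqrt h=o(\sqrt L).
\]
Brownian paths are continuous and $h=o(L)$. Thus Lemma~\ref{lem:clt} gives the required limits for $L^{-1/2}V_{h\lfloor tL/h\rfloor}$ in the independent model. By \eqref{eq:compare}, the laws of this process in the two models differ by $o(1)$ in total variation. Since $\nu_y(A)\to1$, the bound \eqref{eq:VG} transfers the limits to $L^{-1/2}G_{h\lfloor tL/h\rfloor}$ under $\nu$.

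It remains to control $G_n$ between multiples of $h$. Splitting $[0,n)$ into dyadic intervals and using Lemma~\ref{lem:variance}, we get, for $r\ge1$,
\[
\Bigl\|\max_{n\le2^r}|G_n|\Bigr\|_{9/4}\le\sum_{i=0}^r2^{4(r-i)/9}\|G_{2^i}\|_{9/4}\ll2^{r/2}r^C .
\]
By $S$-invariance, the largest oscillation of $G_n$ on the intervals $[ih,(i+1)h]$ with $i\le L/h$ has $L^{9/4}$ norm $O((L/h)^{4/9}\Lambda\sqrt h)=o(\sqrt L)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:farey}]
Attach to each pair $(q,q')$ of consecutive Farey denominators the point $((q/Q,q'/Q),([q:q'])_p)$ of $Y$. These points form a periodic orbit of $\hT$, and such a point is in $A$ exactly when $q$ is squarefree. Let $\mu_Q$ be the uniform probability measure on this orbit. The pairs that occur are exactly the coprime pairs in $Q\Omega$. Counting them in residue classes by M\"obius inversion shows that $\mu_Q\to\mu$ weakly. Moreover, uniformly in $Q$,
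\[
\mu_Q(A_y\setminus A)\ll Q^{-2}\sum_{p>y}\ \sum_{q\le Q,\ p^2\mid q}q\ll\frac1y .
\]
Fix $L$, and let $y$ be arbitrary. The function $\ind_{A_y}\Psi(L^{-1/2}\sum_{k<L}(-1)^kf\circ S_y^k)$ is continuous $\mu$-almost everywhere, so its $\mu_Q$-integrals converge to its $\mu$-integral. It agrees with $\ind_A\Psi(L^{-1/2}G_L)$ outside a set of measure $O(L/y)$, for both $\mu_Q$ and $\mu$. Letting $y\to\infty$, we find that the inner limit in the corollary is $\int\Psi(L^{-1/2}G_L)\,d\nu$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spectrum}]
The quantity $L^{-1}\int|G_L|^2\,d\nu$ is a Fej\'er mean of the spectral measure of $f$, evaluated at $\bar z$. By Lemma~\ref{lem:variance}, that measure has density $\sigma_f(\bar z)^2$ on $\T\setminus\{1\}$. If $\int f\,d\nu=0$, it has no atom at $1$, by ergodicity. Local functions are dense in $L^2(\nu)$, so the spectrum is absolutely continuous on the orthogonal complement of the constants.

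Let $g_1,\dots,g_r$ be local functions of mean zero that are linearly independent in $L^2(\nu)$. Every nonzero linear combination of them has positive spectral density at every $z\ne1$. Their spectral density matrix therefore has rank $r$ at all these points, and the multiplicity is at least $r$ Lebesgue almost everywhere. Since $r$ is arbitrary, the spectrum is countable Lebesgue.
\end{proof}

\section{Moments of the deletion response}\label{sec:moments}

In this section we determine the size of $\Xi_y$ up to logarithmic factors.

\begin{proposition}\label{prop:moments}
The bound \eqref{eq:moment} holds. In addition, there is a sequence $y_i\to\infty$ such that
\[
\|\Xi_{y_i}\|_{9/8}\gg\eps_{y_i}^{-1/2}(\log y_i)^{-C}.
\]
\end{proposition}

From now on we use the notation of Section~\ref{sec:prelim} with
\begin{equation}\label{eq:range}
y^{1.005}\le y'\le y^{1.01},\qquad n=\lfloor y^{1.02}\rfloor,\qquad K=\eps_y/\eps_{y'}\gg y^{0.005}.
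\end{equation}
The error terms will be expressed through $E_s=1+\eps_{y'}^{-1}y^{-19/(16s)}$. Since $\eps_{y'}^{-1}\ll y^{1.01}\log y$,
\begin{equation}\label{eq:errors}
E_{9/8}\ll1,\qquad E_{9/4}\ll y^{-0.02}\eps_{y'}^{-1/2}.
\end{equation}
For $0\le j\le N-n$, define
\[
W_j=\eta_j\bigl(\xi_j-(1-\zeta)M_{j+1,j+n}\bigr).
\]
The next lemma is the recursion from $y$ to $y'$.

\begin{lemma}\label{lem:recursion}
We have $|W_j|\ll\eps_{y'}^{-1}$ for all values of the $\eta_k$. With $\eta_k=\eta_k(\omega)$ and $1\le s\le3$,
\[
\|\Xi_{y'}\circ S_y^j-W_j\|_s\ll E_s .
\]
\end{lemma}

\begin{proof}
Since $1-\zeta=\pi_{y'}(1-z)$, the identities \eqref{eq:u} and \eqref{eq:identity} give
\[
W_j=\eta_j\Bigl(f_j-(1-\zeta)\sum_{k=j+1}^{j+n-1}\eta_k\varphi_{j+1,k}f_k-(1-z)\varphi_{j+1,j+n}u_{j+n}\Bigr).
\]
The nonzero coefficients $\eta_k\varphi_{j+1,k}$ are successive powers of $\zeta$, and $|u_{j+n}|\ll\eps_y^{-1}$. This gives the first claim. For the true values of the $\eta_k$, definition \eqref{eq:Xi} reads
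\[
\Xi_{y'}\circ S_y^j=\eta_j\Bigl(f_j-(1-\zeta)\sum_{k>j}\eta_k\varphi_{j+1,k}f_k\Bigr).
\]
The difference is thus $O(|\varphi_{j+1,j+n}|/\eps_{y'})$. It is $O(1)$ if at least half of $\eta_{j+1},\dots,\eta_{j+n-1}$ equal $1$, because $n\eps_{y'}\gg y^{0.01}/\log y$. The opposite event has probability at most $2^n\eps^{(n-1)/2}$ in the independent model. By \eqref{eq:compare}, its true probability is $O(y^{-19/16})$.
\end{proof}

We also need a lower bound to match \eqref{eq:rosenthal}.

\begin{lemma}\label{lem:lower}
We have $\|M_{1,n}\|_{9/8}^*\gg K^{1/2}\|\Xi_y\|_{9/8}$.
\end{lemma}

\begin{proof}
Let $s=9/8$, $\ell=\lfloor1/\eps_{y'}\rfloor<n$ and $D=\{1\le k\le\ell:\eta_k=0\}$. Since $|\zeta|^\ell\gg1$, the martingale difference at each $k\in D$ has modulus $\gg|\xi_k|$. Burkholder's inequality and the concavity of $t\mapsto t^{s/2}$ give
\[
\E^*|M_{1,n}|^s\gg\E^*\Bigl(\sum_{k\in D}|\xi_k|^2\Bigr)^{s/2}\ge\E^*\sum_{k\in D}|D|^{s/2-1}|\xi_k|^s .
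\]
The set $D$ is independent of $\omega$. Given that $k\in D$, the mean of $|D|$ is at most $1+\ell\eps$. By Jensen's inequality, the right side is $\gg\ell\eps(1+\ell\eps)^{s/2-1}\|\Xi_y\|_s^s$. Finally, $\ell\eps\asymp K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Take $y'=y^{1.01}$. Lemma~\ref{lem:recursion}, together with \eqref{eq:comparenorm}, \eqref{eq:rosenthal} and \eqref{eq:errors}, gives
\[
\|\Xi_{y'}\|_{9/4}\ll\|W_0\|_{9/4}^*+E_{9/4}\ll K^{1/2}\|\Xi_y\|_{9/4}+\eps_{y'}^{-1/2}.
\]
Thus $b(y)=1+\eps_y^{1/2}\|\Xi_y\|_{9/4}$ satisfies $b(y^{1.01})\le Cb(y)$ for large $y$. By \eqref{eq:basic}, $b$ is bounded on bounded intervals. Iterating $O(\log\log y)$ times proves \eqref{eq:moment}.

For the lower bound, let $s=9/8$. In the independent model, $\eta_0$ is independent of $M_{1,n}$. Lemmas~\ref{lem:compare}, \ref{lem:recursion} and~\ref{lem:lower}, with $E_s\ll1$, therefore give
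\begin{equation}\label{eq:growth}
\|\Xi_{y'}\|_s\ge c\|W_0\|_s^*-C\ge(cK^{1/2}-C)\|\Xi_y\|_s-C .
\end{equation}
To start the iteration, observe from \eqref{eq:Xi} that
\[
\Xi_y-w_y\,\Xi_y\circ S_y=f-f\circ S_y\quad\text{on }A_y .
\]
For almost every $\omega\in A$, we have $S_y\omega=S\omega$ once $y$ is large. Hence
\[
\liminf_{y\to\infty}2\|\Xi_y\|_s\ge\int_A|f-f\circ S|\,d\mu .
\]
The right side is positive, because $S$ is ergodic and $f$ is not constant on $A$. So for large $y$ both negative terms in \eqref{eq:growth} can be absorbed, and $\eps_{y'}^{1/2}\|\Xi_{y'}\|_s\ge c\,\eps_y^{1/2}\|\Xi_y\|_s$. Iterating along $y_{i+1}=y_i^{1.01}$ proves the lower bound.
\end{proof}

\section{Averages of the deletion response}\label{sec:averages}

Write $e_y=\eps_y|\Xi_y|^2$. The following proposition compares $e_y$ with $e_{y'}$ along orbits. After proving it, we complete the proof of Theorem~\ref{thm:response}.

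\begin{proposition}\label{prop:averages}
Let $y'$ satisfy \eqref{eq:range}, and let $H=\lfloor y^{1.05}/2\rfloor$. Then
\[
\Bigl\|\frac1H\sum_{j<H}(e_{y'}-e_y)\circ S_y^j\Bigr\|_1\ll y^{-1/500}.
\]
\end{proposition}

\begin{proof}
We first pass to the independent model. By Lemma~\ref{lem:recursion}, \eqref{eq:errors}, \eqref{eq:moment} and the Cauchy--Schwarz inequality,
\[
\bigl\|e_{y'}\circ S_y^j-\eps_{y'}|W_j|^2\bigr\|_1\ll\Lambda y^{-0.02}.
\]
It is therefore enough to bound $\E F$, where
\[
F=\Bigl|\frac1H\sum_{j<H}\bigl(\eps_{y'}|W_j|^2-\eps_y|\xi_j|^2\bigr)\Bigr| .
\]
We have $H+n\le N$ and $y^{-19/16}\sup F\ll y^{-19/16}\eps_{y'}^{-1}\ll y^{-0.1}$. By \eqref{eq:compare}, it suffices to bound $\E^*F$.

Put $Z_j=\eps_{y'}|1-\zeta|^2|M_{j+1,j+n}|^2$. By \eqref{eq:rosenthal} and \eqref{eq:moment}, $\|Z_j\|_{9/8}^*\ll\Lambda$ and $\eps_{y'}\E^*|\xi_j|^2\ll\Lambda/K$. As $\eta_j$ is independent of $Z_j$,
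\begin{equation}\label{eq:step1}
\E^*\bigl|\eps_{y'}|W_j|^2-Z_j\bigr|\ll\Lambda(K^{-1/2}+\eps)\ll\Lambda y^{-1/400}.
\end{equation}

Let $\overline Z_j=\E^*(Z_j\mid\omega)$. Given $\omega$, the variables $Z_j$ with $j$ in one residue class modulo $n$ are independent. Apply Burkholder's inequality with exponent $9/8$ to each class, and add the $n$ resulting bounds. This gives
\begin{equation}\label{eq:step2}
\Bigl\|\frac1H\sum_{j<H}(Z_j-\overline Z_j)\Bigr\|_{9/8}^*\ll\Lambda(H/n)^{-1/9}\ll\Lambda y^{-1/300}.
\end{equation}

We now compute $\overline Z_j$. Let $\lambda=\E^*|\zeta|^{2\eta_0}$. By \eqref{eq:basic}, $1-\lambda=(1-\eps)\eps_{y'}\pi_{y'}|1-z|^2$. Also $|1-\zeta|=\pi_{y'}|1-z|$ and $\pi_{y'}\eps=\eps_y-\eps_{y'}$. Orthogonality of the martingale differences yields
\[
\overline Z_j=\eps_{y'}|1-\zeta|^2\eps(1-\eps)\sum_{i=0}^{n-2}\lambda^i|\xi_{j+1+i}|^2
=\Bigl(1-\frac1K\Bigr)\sum_{i=0}^{n-2}(1-\lambda)\lambda^i\,e_y\circ S_y^{j+1+i}.
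\]
The weights $(1-\lambda)\lambda^i$ add up to $1+O(1/y)$. Shifting the index by at most $n$ changes the average of $e_y\circ S_y^j$ over $j<H$ by at most $2(n/H)\|e_y\|_1$ in $L^1$. Therefore
\begin{equation}\label{eq:step3}
\Bigl\|\frac1H\sum_{j<H}(\overline Z_j-e_y\circ S_y^j)\Bigr\|_1\ll\Lambda\Bigl(\frac1K+\frac nH\Bigr)\ll\Lambda y^{-1/200}.
\end{equation}
Together, \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} give $\E^*F\ll y^{-1/500}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:response}]
The bound \eqref{eq:moment} is part of Proposition~\ref{prop:moments}. Put $I(y)=\int e_y\,d\mu$. Proposition~\ref{prop:averages} gives $I(y')=I(y)+O(y^{-1/500})$ in the range \eqref{eq:range}. If $y\le\tilde y\le y^{1.004}$, then $y'=y^{1.01}$ is in that range for both $y$ and $\tilde y$. So $I(\tilde y)=I(y)+O(y^{-1/500})$ for all such $\tilde y$. Summing these errors shows that $I(y)$ has a limit $I_\infty$, with
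\[
I(y)=I_\infty+O(y^{-1/500}).
\]
On the other hand, Proposition~\ref{prop:moments} gives $I(y_i)\gg(\log y_i)^{-2C}$ along a sequence $y_i\to\infty$. Hence $I_\infty>0$. Setting $\sigma_f(z)^2=I_\infty/\mu(A)$ proves \eqref{eq:mean}.

It remains to prove \eqref{eq:lln}. Let $L=\lfloor ty^{1.05}\rfloor$. For $\omega\in A_y$, let $\tau(\omega)$ be the time of its $L$th return to $A_y$ under $\hT$. For $g\in L^1(\mu)$, define
\[
\mathcal Ag(\omega)=\frac1L\sum_{0\le j<\tau(\omega)}g(\hT^j\omega)\qquad(\omega\in A_y).
\]
Kac's formula gives $\|\mathcal Ag\|_1\le\|g\|_1$. The average in \eqref{eq:lln} is $\mathcal Ae_y$.

Fix a large number $b$. Put $v_0=y$ and $v_i=v_{i-1}^{1/1.01}$, stopping at the index $J$ for which $b\le v_J<b^{1.01}$. For $1\le i\le J$, let $g_i=e_{v_{i-1}}-e_{v_i}$ and $H_i=\lfloor v_i^{1.05}/2\rfloor$. On $A_{v_i}$ we can write
\[
g_i=\psi_i+\chi_i-\chi_i\circ S_{v_i},\qquad
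\psi_i=\frac1{H_i}\sum_{j<H_i}g_i\circ S_{v_i}^j,\qquad
\chi_i=\frac1{H_i}\sum_{j<H_i}\sum_{k<j}g_i\circ S_{v_i}^k .
\]
Proposition~\ref{prop:averages} gives $\|\psi_i\|_1\ll v_i^{-1/500}$, and $\|\chi_i\|_1\ll v_i^{1.05}$ because $I$ is bounded. Since $A_y\subset A_{v_i}$, the coboundary telescopes: on $A_y$,
\[
\mathcal A(\chi_i-\chi_i\circ S_{v_i})=\frac1L(\chi_i-\chi_i\circ S_y^L).
\]
Summing over $i$, we obtain
\begin{equation}\label{eq:descent}
\|\mathcal Ae_y-\mathcal Ae_{v_J}\|_1\ll b^{-1/500}+\frac{y^{1.05/1.01}}L=b^{-1/500}+o(1).
\end{equation}

The function $e_v$ depends on $v$ only through the set of primes up to $v$. So, with $b$ fixed, $e_{v_J}$ ranges over a finite set of bounded functions. We have $A\subset A_y$ and $\mu(A_y\setminus A)\to0$. The ergodic theorem for $\ind_A$ and Markov's inequality for the visits to $A_y\setminus A$ then show that $\tau/L\to1/\mu(A)$ in probability. The pointwise ergodic theorem for $\hT$ now gives
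\[
\mathcal Ae_{v_J}-\frac{I(v_J)}{\mu(A)}\longrightarrow0\quad\text{in probability.}
\]
Here $I(v_J)/\mu(A)=\sigma_f(z)^2+O(b^{-1/500})$. Combining this with \eqref{eq:descent}, and letting first $y$ and then $b$ tend to infinity, proves \eqref{eq:lln}.
\end{proof}

\begin{remark}\label{rem:integers}
The proof uses only ergodicity, the independence of the coordinates, and Lemmas~\ref{lem:separation} and~\ref{lem:return}. It therefore applies to the squarefree integers $s_1<s_2<\cdots$. For irrational $\alpha$, take the rotation by $(\alpha,1)$ on $\R/\Z\times\prod_p\Z/p^2\Z$, with roof $1$ and $\delta_p=p^{-2}$. Lemma~\ref{lem:separation} is then immediate, and Lemma~\ref{lem:return} follows from the first and last paragraphs of its proof. Thus, for $z\in\T\setminus\{\pm1\}$ and $k$ uniform in $[1,X]$, the sums
\[
\frac1{\sqrt L}\sum_{j<L}z^je^{2\pi i\alpha s_{k+j}}
\]
converge in law to a nondegenerate complex Gaussian as $X\to\infty$ and then $L\to\infty$. By contrast, the number of squarefree integers in an interval of length $L$ fluctuates only on the scale $L^{1/4}$ \cite{GMR}.
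\end{remark}

\begin{remark}\label{rem:bcz}
Omitting finitely many primes from the sieve changes nothing in the proof. So $\hT$ induces maps satisfying Theorem~\ref{thm:main} on explicit sets of measure arbitrarily close to $1$. The argument does need infinitely many primes, since they supply the independent deletions. Whether the twisted sums of smooth functions under the BCZ map itself are asymptotically Gaussian is left open.
\end{remark}

\end{document}
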